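\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\mx}{\mathbf{x}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\title{Optimal rates in the derivation of the nonlocal reaction-diffusion FitzHugh-Nagumo system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the spatially extended kinetic FitzHugh-Nagumo model, with local interactions of strength $1/\ve$, approaches the nonlocal reaction-diffusion FitzHugh-Nagumo system. In dimension $d\le 3$, Crevat, Faye and Filbet obtained the rate $\ve^{1/(d+6)}$ for the relative entropy. Under their moment hypotheses, we prove that the optimal rate is $\ve^{2/(d+6)}$ uniformly on $[0,T]$, and $\ve^{4/(d+7)}$ away from $t=0$. More generally, we find the optimal exponents for moments of any order $p\ge2$ and any power-law bound on the mass of the low-density region, with or without noise. We also prove an optimal Wasserstein estimate for the kinetic distribution, and an optimal pointwise estimate that needs no lower bound on the density.
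\end{abstract}

\section{Introduction}

The FitzHugh-Nagumo (FHN) model \cite{FIT,NAG} reduces the Hodgkin-Huxley description of a nerve cell \cite{HOD} to two unknowns, a membrane potential $v$ and an adaptation variable $w$. For an isolated cell it reads
\begin{equation}\label{eq:FHN}
\dot v=N(v)-w,\qquad \dot w=A(v,w),\qquad N(v):=v-v^3,\qquad A(v,w):=\tau\,(v+a-bw),
\end{equation}
with $\tau,b\ge0$ and $a\in\R$. Consider now a large population of such cells, placed at points $\mx\in\R^d$ and coupled by electrical synapses of conductance $\Psi+\ve^{-1}\delta_0$. At the mean-field level \cite{BAL,CRE1}, its distribution $f^\ve(t,\mx,v,w)$ obeys
\begin{equation}\label{eq:f}
\partial_tf^\ve+\partial_v\Big[\Big(N(v)-w-\mathcal K_\Psi[f^\ve]-\frac{\rho^\ve}{\ve}(v-V^\ve)\Big)f^\ve\Big]+\partial_w\big[A(v,w)f^\ve\big]=\sigma\,\partial_v^2f^\ve .
\end{equation}
Here $\sigma\ge0$ is the intensity of the noise, and
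\begin{align*}
\mathcal K_\Psi[f^\ve]&:=\int\Psi(\mx-\mx')\,(v-v')\,f^\ve(t,\mx',v',w')\,\md\mx'\md v'\md w',\\
(\rho^\ve,\rho^\ve V^\ve,\rho^\ve W^\ve)&:=\int(1,v,w)\,f^\ve\,\md v\,\md w .
\end{align*}
The density $\rho^\ve$ does not depend on time. We write $f^\ve=\rho^\ve(\mx)\,\mu^\ve_{t,\mx}$, where $\mu^\ve_{t,\mx}$ is a probability measure on $\R^2$, and we set $m_j:=\int(v-V^\ve)^j\,\md\mu^\ve_{t,\mx}$. Wherever $\rho^\ve>0$, the macroscopic quantities satisfy
\begin{equation}\label{eq:macro}
\left\{\begin{array}{l}
\partial_tV^\ve=\mL_{\rho^\ve}(V^\ve)+N(V^\ve)-W^\ve-3V^\ve m_2-m_3,\\[1mm]
\partial_tW^\ve=A(V^\ve,W^\ve),
\end{array}\right.
\end{equation}
where $\mL_\rho(V):=\Psi*(\rho V)-(\Psi*\rho)V$. As $\ve\to0$, the local coupling drives $m_2$ and $m_3$ to zero. This leaves the nonlocal reaction-diffusion system
\begin{equation}\label{eq:lim}
\left\{\begin{array}{l}
\partial_tV=\mL_{\rho_0}(V)+N(V)-W,\\[1mm]
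\partial_tW=A(V,W).
\end{array}\right.
\end{equation}
We measure the error by (twice) the relative entropy, and the initial error by $\mI^\ve$:
\[
\mH^\ve(t):=\int\big(|V^\ve-V|^2+|W^\ve-W|^2\big)(t,\mx)\,\rho^\ve(\mx)\,\md\mx,
\qquad \mI^\ve:=\mH^\ve(0)+\|\rho^\ve-\rho_0\|_{L^2}^2 .
\]

The limit was justified by Crevat, Faye and Filbet \cite{CFF}, by a relative entropy argument inspired by \cite{FIG,KAN}. They take $\sigma=0$, $d\le3$ and a non-negative symmetric $\Psi\in L^1$. Their hypothesis on the size of the data is
\begin{equation}\label{H:CFF}
\|\rho^\ve\|_{L^\infty}\le C,\qquad \int\big(1+|\mx|^4+|v|^4+|w|^4\big)f_0^\ve\,\md\mx\,\md v\,\md w\le C .
\end{equation}
They prove that $\mH^\ve(t)\le C_T\,(\mI^\ve+\ve^{1/(d+6)})$, and that $f^\ve$ converges weakly, without a rate, to a distribution that is mono-kinetic in $v$ (see \cite[Theorem 2.5]{CFF} and its proof). Crevat \cite{CRE2} later studied a scaling that leads to local diffusion. The exponent $2/(d+6)$ appears there, but for a coupling of strength $\ve^{-2}$, so it again corresponds to $1/(d+6)$ in our normalization.

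For $\sigma>0$, Blaustein and Filbet \cite{BF} proved that $|V^\ve-V|+|W^\ve-W|=O(\ve)$ uniformly in space, up to the initial error. They also gave Wasserstein estimates and identified a Gaussian concentration profile, which was studied further in \cite{BLA,BB}. See \cite{QT} for homogeneous networks and \cite{CR} for a survey. The papers \cite{BF,BLA,BB} allow more general nonlinearities than ours. However, they work on a compact domain where $\rho^\ve$ is bounded below, and for the cubic nonlinearity they need at least the sixth moments of $\mu^\ve_{0,\mx}$ to be bounded uniformly in $\mx$. They therefore do not cover \eqref{H:CFF}, under which the coupling $\rho^\ve/\ve$ degenerates in sparsely populated regions.

The purpose of this article is to find the true rate of convergence. Under \eqref{H:CFF} and for $d\le7$, we prove that
\begin{equation}\label{eq:headline}
\mH^\ve(t)\le C_T\Big(\mI^\ve+\min\Big\{\ve^{2/(d+6)},\ \frac{\ve^{4/(d+7)}}{t}\Big\}\Big),
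\end{equation}
and that neither exponent can be increased. This is one case of a result that gives the optimal exponents for moments of any order $p\ge2$ in $(v,w)$ and any power-law bound on the mass of $\{\rho^\ve\le\eta\}$. The dimension, the noise $\sigma\ge0$ and the kernel $\Psi\in L^1$ are arbitrary. If the third moments of $\mu^\ve_{0,\mx}$ are uniformly bounded, we show moreover that the error at the point $\mx$ is at most of order $\ve/(\ve+\rho^\ve(\mx))$, and that this order is attained for every density. For the cubic nonlinearity and on bounded time intervals, this removes the lower bound on $\rho^\ve$ from the macroscopic estimate of \cite{BF}.

The main difficulty is that a small mass of neurons can have both a weak coupling and a large spread in $(v,w)$. Bounds on the dissipation that are integrated in space, as in \cite{CFF}, do not capture how these two effects combine. We therefore work at each point $\mx$, as in \cite{BF}, keep the exact dependence on the local coupling and the local spread, and integrate in $\mx$ only at the end.

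Section \ref{sec:main} contains the hypotheses and the main results. In Section \ref{sec:apriori} we prove the local a priori estimates. The upper bounds follow in Section \ref{sec:proof}, and the lower bounds in Section \ref{sec:lower}. The existence results are proved in the appendices.

\section{Preliminaries and main results}\label{sec:main}

Throughout the paper $d\ge1$, $T>0$, $\sigma\ge0$ and $0<\ve\le1/2$. The kernel $\Psi$ belongs to $L^1(\R^d)$, with no condition of sign or symmetry. The initial datum is $f_0^\ve=\rho^\ve(\mx)\,\mu^\ve_{0,\mx}$, where $\rho^\ve\ge0$ and $(\mu^\ve_{0,\mx})_\mx$ is a measurable family of probability measures. We assume that, for some $p\in[2,\infty)$ and $K>0$ independent of $\ve$,
\begin{equation}\label{H1}
\|\rho^\ve\|_{L^\infty}\le K,\qquad \int\big(1+|v|^p+|w|^p\big)\,\md f_0^\ve\le K .
\end{equation}
We use the notation
\[
\rho:=\rho^\ve,\qquad \nu:=\rho\,\md\mx,\qquad \lambda:=\frac{\rho}{\ve},\qquad \ell:=\lambda+\Psi*\rho,\qquad \Lambda:=K\|\Psi\|_{L^1},
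\]
and $\|\cdot\|_r$ denotes the norm of $L^r(\nu)$. By Young's inequality,
\begin{equation}\label{eq:young}
|\ell-\lambda|\le\Lambda,\qquad \big\||\Psi|*(\rho g)\big\|_r\le\Lambda\|g\|_r\quad(1\le r\le\infty).
\end{equation}

\subsection{Existence of a solution to the kinetic equation}

We solve \eqref{eq:f} along its characteristics. Let $B$ be a Brownian motion. For $\nu$-almost every $\mx$, consider
\begin{equation}\label{eq:char}
\left\{\begin{array}{l}
\md v=\big[N(v)-w-\ell\,(v-V^\ve)+\mL_\rho(V^\ve)\big]\md t+\sqrt{2\sigma}\,\md B,\\[1mm]
\md w=A(v,w)\,\md t,\qquad V^\ve(t,\mx)=\E\,v(t,\mx),
\end{array}\right.
\end{equation}
where $(v,w)(0,\mx)$ has law $\mu^\ve_{0,\mx}$ and is independent of $B$.

\begin{prop}\label{prop:exf}
Under \eqref{H1}, system \eqref{eq:char} has a unique solution with $V^\ve\in L^\infty(0,T;L^p(\nu))$. For $\nu$-almost every $\mx$,
\begin{equation}\label{eq:integrable}
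\E\sup_{[0,T]}\big(|v|^p+|w|^p\big)+\E\int_0^T|v|^{p+2}\,\md t<\infty .
\end{equation}
If the $p$-th moments of $\mu^\ve_{0,\mx}$ are bounded in $\mx$, then $V^\ve$ is bounded. If $\mu^\ve_{t,\mx}$ denotes the law of $(v,w)(t,\mx)$, then $f^\ve=\rho\,\mu^\ve_{t,\mx}$ solves \eqref{eq:f} in the sense of distributions, and \eqref{eq:macro} holds.
\end{prop}

The proof is in Appendix \ref{app:A}. For $\sigma=0$ and the data considered in \cite{CFF}, this is the solution constructed there. The bound \eqref{eq:integrable} justifies the uses of It\^o's formula below.

\subsection{Existence of a solution to the limit system}

\begin{prop}\label{prop:exV}
Let $0\le\rho_0\in L^1\cap L^\infty(\R^d)$ and $V_0,W_0\in L^\infty(\R^d)$. Then \eqref{eq:lim} has a unique solution $V,W\in\mathscr C^1([0,T],L^\infty(\R^d))$ with initial datum $(V_0,W_0)$.
\end{prop}

This is \cite[Proposition 2.3]{CFF}; Appendix \ref{app:B} explains why sign and symmetry play no role. From now on $(V,W)$ is this solution. Given a measurable family $(\bar\mu_{0,\mx})_\mx$ of probability measures on $\R$ with finite second moment, let $\bar\mu_{t,\mx}$ be its image under the flow of $\dot w=A(V(t,\mx),w)$. The expected limit of $\mu^\ve_{t,\mx}$ is $\delta_{V(t,\mx)}\otimes\bar\mu_{t,\mx}$. We write $\mathsf W_2$ for the quadratic Wasserstein distance and $\bar\mu^\ve_{0,\mx}$ for the $w$-marginal of $\mu^\ve_{0,\mx}$, and we set
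\[
\mathcal J^\ve:=\int\mathsf W_2^2\big(\bar\mu^\ve_{0,\mx},\bar\mu_{0,\mx}\big)\,\md\nu .
\]
The choice $\bar\mu_0=\bar\mu_0^\ve$ is allowed, and gives $\mathcal J^\ve=0$.

\subsection{Main results}

We describe the low-density region by an exponent $s\in(0,\infty)$, assuming that
\begin{equation}\label{H2}
\int_{\{\rho^\ve\le\eta\}}\rho^\ve\,\md\mx\le K\eta^s\qquad\text{for all }\eta>0 .
\end{equation}
If $\int|\mx|^k\rho^\ve\,\md\mx\le C$, the left-hand side is at most $C(\eta L^d+L^{-k})$ for every $L>0$; this is the splitting used in \cite[Lemma 3.4]{CFF}. Hence \eqref{H2} then holds with $s=k/(d+k)$. A support of bounded measure gives $s=1$. If $\rho^\ve$ is bounded below on $\{\rho^\ve>0\}$, every $s$ is admissible.

The optimal exponents are
\begin{equation}\label{eq:exponents}
\alpha:=\min\Big\{2,\ \frac{s(p-2)}{p+2s}\Big\},\qquad \beta:=\min\{2,\beta_1,\beta_2,\beta_3\},
\end{equation}
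where
\[
\beta_1:=\frac{sp}{p+3s},\qquad \beta_2:=\frac{s(p-1)}{p-1+2s},\qquad \beta_3:=\frac{s(3p-2)}{3p+2s}.
\]
Both $\alpha$ and $\beta$ equal $2$ if $6/p+2/s\le1$, and both are smaller than $2$ otherwise. We call $6/p+2/s=1$ the \emph{critical case}. In that case only, the symbols $\ve^\alpha$ and $\ve^\beta$ stand for $\ve^2|\log\ve|^{2/s}$.

Unless stated otherwise, the positive constants $C$ and $c$ depend only on $T,p,s,K,\sigma,\tau,a,b$, on $\|\Psi\|_{L^1}$, and on the $L^\infty$ norms of $\rho_0,V_0,W_0$.

\begin{thm}[Rates of convergence]\label{thm:1}
Assume \eqref{H1} and \eqref{H2}. Then, for all $t\in(0,T]$,
\begin{equation}\label{eq:main}
\mH^\ve(t)\le C\Big(\mI^\ve+\min\Big\{\ve^\alpha,\ \frac{\ve^\beta}{t}\Big\}\Big)
\end{equation}
and
\begin{equation}\label{eq:mainW}
\int\mathsf W_2^2\big(\mu^\ve_{t,\mx},\,\delta_{V(t,\mx)}\otimes\bar\mu_{t,\mx}\big)\,\md\nu
\le C\Big(\mI^\ve+\mathcal J^\ve+\frac{\ve^\beta}{t^2}+\sigma\ve\Big).
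\end{equation}
\end{thm}

The next result does not use \eqref{H2}.

\begin{thm}[Pointwise estimate]\label{thm:2}
Assume \eqref{H1} with $p=3$, and $\int(|v|^3+|w|^3)\,\md\mu^\ve_{0,\mx}\le K$ for $\nu$-almost every $\mx$. Set
\[
\mI^\ve_\infty:=\|\rho^\ve-\rho_0\|_{L^\infty}+\|V^\ve(0)-V_0\|_\infty+\|W^\ve(0)-W_0\|_\infty .
\]
Then, for $\nu$-almost every $\mx$ and all $t\in[0,T]$,
\[
\big(|V^\ve-V|+|W^\ve-W|\big)(t,\mx)\le C\Big(\mI^\ve_\infty+\frac{\ve}{\ve+\rho^\ve(\mx)}\Big).
\]
In particular, $\|\rho^\ve V^\ve-\rho_0V\|_{L^\infty}+\|\rho^\ve W^\ve-\rho_0W\|_{L^\infty}\le C(\mI^\ve_\infty+\ve)$.
\end{thm}

These rates are attained for every kernel and all values of the parameters. In the next statement the constants may also depend on $d$ and on the chosen data, but not on $\ve$.

\begin{thm}[Optimality]\label{thm:3}
Let $p\ge2$, $s>0$ and $V_0=W_0=0$. In the critical case with $\sigma>0$, omit the logarithmic factor. There exist $K,c>0$, $t_*\in(0,T]$, a density $\rho_0$ and two families of initial data satisfying \eqref{H1} and \eqref{H2}, with the following properties as $\ve\to0$.
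\begin{enumerate}
\item[(i)] For the first family, $\mI^\ve=o(\ve^\alpha)$ and $\liminf\ve^{-\alpha}\sup_{[0,T]}\|V^\ve-V\|_2^2\ge c$.
\item[(ii)] For the second, $\mI^\ve=o(\ve^\beta)$ and $\liminf\ve^{-\beta}\|V^\ve(t)-V(t)\|_2^2\ge c$ for every $t\in(0,t_*]$.
\end{enumerate}
Each of these data is a bounded, compactly supported function with bounded gradient in $(v,w)$. If $s=k/(d+k)$, then $\int|\mx|^k\rho^\ve\,\md\mx$ is bounded in $\ve$. Furthermore:
\begin{enumerate}
\item[(iii)] Let $0\le\rho_0\in L^1\cap L^\infty$ be arbitrary, and let $f^\ve_0=\rho_0\,\mu_0$, where $\mu_0$ is a centered, compactly supported probability measure on $\R^2$ with $\int v^3\,\md\mu_0\ne0$. There are $c,t_*>0$ such that, for all $\ve$, all $t\le t_*$ and $\nu$-almost every $\mx$,
\[
|V^\ve-V|(t,\mx)\ge c\,\min\{t,\ \ve/\rho_0(\mx)\}.
\]
\end{enumerate}
\end{thm}

The left-hand side of \eqref{eq:mainW} is at least $\|V^\ve(t)-V(t)\|_2^2$, so $\beta$ is optimal there too. The term $\sigma\ve$ is also needed (Remark \ref{rmk:noise}). For $p=2$ we have $\alpha=0<\beta$: convergence may fail to be uniform near $t=0$, and yet it holds with an algebraic rate at each positive time.

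\begin{cor}\label{cor:CFF}
Assume \eqref{H:CFF}. Then \eqref{eq:main} and \eqref{eq:mainW} hold with
\[
\alpha=\frac2{d+6},\qquad \beta=\min\Big\{\frac4{d+7},\ \frac{10}{3d+14}\Big\},
\]
which gives \eqref{eq:headline} for $d\le7$. Both exponents are optimal within the class of data of \cite{CFF}.

Suppose also that $\mI^\ve\to0$ and that $F_0^\ve:=\rho^\ve\bar\mu_0^\ve$ converges weakly-$\star$ to $F_0$. Let $F(t)$ be the image of $F_0$ under the flow of $\dot w=A(V,w)$. Then, for every $t\in(0,T]$ and every $\varphi\in\mathscr C^0_b(\R^{d+2})$,
\[
\int\varphi\,\md f^\ve(t)\longrightarrow\int\varphi(\mx,V(t,\mx),w)\,F(t,\md\mx,\md w).
\]
\end{cor}

\textbf{Sketch of the proofs.} Two numbers govern the dynamics at a point $\mx$: the coupling $\lambda(\mx)$ and the size $M(\mx)$ of the local distribution. A skewed voltage distribution of width $M$ collapses in a time of order $1/\lambda$. Meanwhile the term $m_3$ in \eqref{eq:macro} shifts the mean by about $\min\{M,M^3/\lambda\}$. This initial layer produces $\alpha$. The cubic term then reduces the shift to $O(t^{-1/2})$, which leads to $\beta_1$ when $p\ge3$ and to $\beta_2$ when $p\le3$. Finally, a spread $M$ in the variable $w$ does not collapse, and it sustains an error of size $M^{1/3}$ if $\lambda\le M^{2/3}$. This produces $\beta_3$. The proofs below show that these effects occur, and that no other effect is larger.

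\section{A priori estimates}\label{sec:apriori}

In this section only \eqref{H1} is assumed. We set
\[
n(t,\mx):=\big(1+\E|v|^p+\E|w|^p\big)^{1/p},\qquad M(\mx):=\sup_{t\in[0,T]}n(t,\mx)\ge1,\qquad q:=\min\{p,3\}.
\]
Since $y^2+yz+z^2\ge(y-z)^2/4$, we have
\begin{equation}\label{eq:mono}
(y-z)\big(N(y)-N(z)\big)\le(y-z)^2-\tfrac14(y-z)^4,\qquad y,z\in\R .
\end{equation}

\begin{lem}[Moment estimates]\label{lem:M}
For $r\in\{p,\infty\}$ we have $\|M\|_r\le C\|n(0)\|_r$. In particular, $\|M\|_p\le C$.
\end{lem}

\begin{proof}
The drift of $v$ is $N(v)-w-\lambda(v-V^\ve)-(\Psi*\rho)v+\Psi*(\rho V^\ve)$. Apply It\^o's formula to $|v|^p+|w|^p$. The only term containing $\lambda$ is $-p\lambda\,\mathrm{Cov}(|v|^{p-2}v,v)$, which is non-positive because $v\mapsto|v|^{p-2}v$ is non-decreasing. Using $vN(v)\le v^2$, H\"older's inequality and $n\ge1$ for the other terms, we get $\partial_tn\le Cn+|\Psi*(\rho V^\ve)|$. Hence
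\[
\sup_{[0,t]}n\le Cn(0)+C\int_0^t|\Psi*(\rho V^\ve)|\,\md t' .
\]
If $\|n(0)\|_r<\infty$, then $\|V^\ve(t)\|_r$ is essentially bounded in $t$ by Proposition \ref{prop:exf}. We take the $L^r(\nu)$ norm, use \eqref{eq:young} and $|V^\ve|\le n$, and apply Gr\"onwall's lemma.
\end{proof}

For the rest of the section we fix $\mx$ outside a $\nu$-null set. The constants do not depend on $\mx$. To estimate centered moments we use two independent copies of the process, a standard device for McKean-Vlasov equations (see for instance \cite{CGM}).

\begin{lem}[Local dissipation]\label{lem:D}
We have
\[
\int_0^Tm_2\,\md t\le\frac{CM^2}{\lambda},\qquad \int_0^T|m_3|\,\md t\le\frac{CM^q}{\lambda^{(q-1)/2}} .
\]
\end{lem}

\begin{proof}
Let $(v',w')$ be an independent copy of $(v,w)$, driven by a Brownian motion $B'$. The difference $X:=v-v'$ satisfies
\[
\md X=\big[N(v)-N(v')-(w-w')-\ell X\big]\md t+\sqrt{2\sigma}\,\md(B-B').
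\]
Put $D_r:=\E|X|^r$, so that $D_r\le(2M)^r$ for $0\le r\le p$. For $2\le r\le p$, It\^o's formula and \eqref{eq:mono} give
\[
\frac1r\,\dot D_r+\lambda D_r+\frac14D_{r+2}\le(1+\Lambda)D_r+2MD_r^{1-1/r}+2\sigma(r-1)D_{r-2}\le CM^r .
\]
Therefore $\int_0^T(\lambda D_r+D_{r+2})\,\md t\le CM^r$. By Jensen's inequality $|m_j|\le D_j$, so the choice $r=2$ proves the first bound.

For the second, take $r=q$ and $\vartheta:=(q-1)/2\in[1/2,1]$. Since $3=\vartheta q+(1-\vartheta)(q+2)$, H\"older's inequality yields
\[
\int_0^TD_3\,\md t\le\Big(\int_0^TD_q\,\md t\Big)^{\vartheta}\Big(\int_0^TD_{q+2}\,\md t\Big)^{1-\vartheta}\le CM^q\lambda^{-\vartheta}. \qedhere
\]
\end{proof}

We now isolate the error created at $\mx$ from the error received from other points. Let $U$ solve the scalar equation
\begin{equation}\label{eq:U}
\partial_tU=N(U)-W^\ve+\mL_\rho(V^\ve),\qquad U(0)=V^\ve(0).
\end{equation}
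The forcing is integrable in time and $UN(U)\le U^2$, so $U$ exists on $[0,T]$. The \emph{local error} is $\xi:=V^\ve-U$. We estimate it in terms of
\[
\Theta_0:=\min\Big\{M^2,\frac{M^{2q}}{\lambda^{q-1}}\Big\},\qquad
G:=\min\Big\{M^{2/3},\frac{M}{\sqrt\lambda}\Big\},\qquad
\Theta_1:=\min\{1,\Theta_0\}+G\,\one_{\{M^2>\lambda\}} .
\]

\begin{prop}[Local error]\label{prop:local}
For all $t\in(0,T]$,
\begin{gather}
\xi(t)^2\le C\min\{\Theta_0,\ \Theta_1/t\},\label{eq:loc1}\\
t^2m_2(t)+\Big(\int_0^T\sqrt{m_2}\,\md t'\Big)^2\le C\big(\Theta_1+\sigma\min\{1,1/\lambda\}\big).\label{eq:loc2}
\end{gather}
\end{prop}

\begin{proof}
\emph{Step 1: the cubic damping.} By \eqref{eq:char} and \eqref{eq:U},
\[
\md(v-U)=\big[N(v)-N(U)-(w-W^\ve)-\ell(v-V^\ve)\big]\md t+\sqrt{2\sigma}\,\md B .
\]
Let $Y:=\E(v-U)^2=\xi^2+m_2$. We have $\E[(v-U)(v-V^\ve)]=m_2$ and
\[
\big|\E[(v-U)(w-W^\ve)]\big|=|\mathrm{Cov}(v,w)|\le M\sqrt{m_2}.
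\]
With \eqref{eq:mono} and Jensen's inequality, this gives
\begin{equation}\label{eq:Y}
\tfrac12\dot Y\le(1+\Lambda)Y-\tfrac14Y^2+M\sqrt{m_2}-\lambda m_2+\sigma .
\end{equation}
In particular $\dot Y\le C(Y+M^2)$. As $Y(0)\le M^2$, it follows that
\begin{equation}\label{eq:Y1}
Y\le CM^2 .
\end{equation}
Next, $M\sqrt{m_2}-\lambda m_2$ is bounded both by $M^2/(4\lambda)$ and by $M\sqrt Y\le Y^2/16+CM^{4/3}$. Also $(1+\Lambda)Y\le Y^2/16+C$. So \eqref{eq:Y} implies $\dot Y\le-Y^2/4+H$ with the constant $H:=C(1+G^2)$. The function $4/t+2\sqrt H$ is a supersolution that blows up at $t=0$. Therefore
\begin{equation}\label{eq:Y2}
\xi(t)^2+m_2(t)\le C\,(1/t+G).
\end{equation}

\emph{Step 2: the case $M^2>\lambda$.} Here $\Theta_0=M^2$ and $\Theta_1=1+G$. Both \eqref{eq:loc1} and \eqref{eq:loc2} follow from \eqref{eq:Y1} and \eqref{eq:Y2}.

\emph{Step 3: the case $M^2\le\lambda$.} By \eqref{eq:macro}, we have $\dot\xi=N(V^\ve)-N(U)-3V^\ve m_2-m_3$ and $\xi(0)=0$. From \eqref{eq:mono} and Lemma \ref{lem:D},
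\[
|\xi|\le e^T\int_0^T\big(3Mm_2+|m_3|\big)\md t\le CM\Big[\frac{M^2}{\lambda}+\Big(\frac{M^2}\lambda\Big)^{(q-1)/2}\Big]\le C\sqrt{\Theta_0}.
\]
Since $G\le1$, \eqref{eq:Y2} also gives $\xi^2\le C/t$. The two bounds together prove \eqref{eq:loc1}.

If $\lambda<4(1+\Lambda)$, then $m_2\le M^2\le C$ and $\Theta_1\ge c$, so \eqref{eq:loc2} holds. Otherwise we use $\mathrm{Cov}(v,N(v))\le m_2$ to obtain
\[
\dot m_2\le-2(\ell-1)m_2+2M\sqrt{m_2}+2\sigma\le-\lambda m_2+2M^2/\lambda+2\sigma .
\]
Thus $m_2\le M^2e^{-\lambda t}+2M^2/\lambda^2+2\sigma/\lambda$, and the left-hand side of \eqref{eq:loc2} is at most $C(M^2/\lambda^2+\sigma/\lambda)$. This suffices, because $1\le M^2\le\lambda$ and $q\le3$ imply $M^2/\lambda^2\le\min\{1,\Theta_0\}$.
\end{proof}

\section{Relative entropy estimate and proof of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:proof}

\subsection{Reduction to the local error}

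Set $h:=|V^\ve-V|+|W^\ve-W|$, so that $\mH^\ve\le\|h\|_2^2\le2\mH^\ve$. We estimate $\|h\|_2$ rather than its square, because the singularity $t^{-1/2}$ in the bound on $|\xi|$ is integrable.

\begin{lem}\label{lem:stab}
For $\nu$-almost every $\mx$ and all $t\in[0,T]$,
\begin{equation}\label{eq:stab1}
h(t)\le|\xi(t)|+C\Big(h(0)+|\Psi|*|\rho-\rho_0|+\int_0^t\big(h+|\Psi|*(\rho h)\big)\md t'\Big).
\end{equation}
Consequently,
\begin{equation}\label{eq:stab2}
\|h(t)\|_2\le\|\xi(t)\|_2+C\sqrt{\mI^\ve}+C\int_0^t\|\xi\|_2\,\md t' .
\end{equation}
\end{lem}

\begin{proof}
Subtracting \eqref{eq:lim} from \eqref{eq:U}, we find
\[
\partial_t(U-V)=N(U)-N(V)-(W^\ve-W)+\mL_\rho(V^\ve-V)+(\mL_\rho-\mL_{\rho_0})(V).
\]
By \eqref{eq:mono},
\[
\partial_t|U-V|\le|U-V|+(1+\Lambda)h+|\Psi|*(\rho h)+2\|V\|_{L^\infty}\,|\Psi|*|\rho-\rho_0| .
\]
Moreover $\partial_t|W^\ve-W|\le\tau h$. Integrating both inequalities and using $h\le|\xi|+|U-V|+|W^\ve-W|$ gives \eqref{eq:stab1}.

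We now take the $L^2(\nu)$ norm. By \eqref{eq:young} and the bound $\||\Psi|*|\rho-\rho_0|\|_2\le C\|\rho-\rho_0\|_{L^2}$,
\[
\|h(t)\|_2\le\|\xi(t)\|_2+C\sqrt{\mI^\ve}+C\int_0^t\|h\|_2\,\md t' .
\]
Gr\"onwall's lemma gives \eqref{eq:stab2}.
\end{proof}

\subsection{Integration of the local error}

\begin{lem}\label{lem:int}
Under \eqref{H1} and \eqref{H2},
\[
\int\Theta_0\,\md\nu\le C\ve^\alpha,\qquad \int\Theta_1\,\md\nu\le C\ve^\beta,\qquad \int\min\{1,1/\lambda\}\,\md\nu\le C(\ve+\ve^\beta).
\]
\end{lem}

\begin{proof}
For $\gamma\ge0$, put $r(\gamma):=sp/(p+\gamma s)$. For $y,L>0$, Lemma \ref{lem:M} and \eqref{H2} give
\[
\nu\{M^\gamma/\lambda\ge y\}\le\nu\{M\ge L\}+\nu\{\rho\le\ve L^\gamma/y\}\le CL^{-p}+K(\ve L^\gamma/y)^s .
\]
Choosing $L^{p+\gamma s}=(y/\ve)^s$, we obtain
\begin{equation}\label{eq:weak}
\nu\{M^\gamma/\lambda\ge y\}\le C\min\big\{1,(\ve/y)^{r(\gamma)}\big\}.
\end{equation}
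Let $\kappa>0$. Multiplying by $\kappa y^{\kappa-1}$ and integrating over $(0,1)$ gives
\begin{equation}\label{eq:cake}
\int\min\{1,M^\gamma/\lambda\}^\kappa\,\md\nu\le C_{\gamma,\kappa}\,\ve^{\min\{\kappa,r(\gamma)\}}\qquad\text{if }\kappa\ne r(\gamma),
\end{equation}
with an extra factor $|\log\ve|$ if $\kappa=r(\gamma)$. The choice $\gamma=0$, $\kappa=1$ proves the third bound, since $r(0)=s>\beta$.

\emph{The critical case.} Here $q=3$. A dyadic decomposition and \eqref{H2} show that $\int_{\{\rho>\ve\}}\rho^{-s}\md\nu\le C|\log\ve|$. By H\"older's inequality,
\[
\int\Theta_0\,\md\nu\le\int_{\{\rho\le\ve\}}M^2\,\md\nu+\ve^2\int_{\{\rho>\ve\}}\frac{M^6}{\rho^2}\,\md\nu\le C\ve^{s(p-2)/p}+C\ve^2|\log\ve|^{2/s}.
\]
Since $s(p-2)/p>s(p-6)/p=2$ and $\Theta_1\le2\Theta_0$, the first two bounds follow. From now on we exclude this case.

\emph{The integral of $\Theta_0$.} For $p=2$, the bound follows from $\Theta_0\le M^2$. For $p>2$, write $\Theta_0=M^2\min\{1,M^2/\lambda\}^{q-1}$. H\"older's inequality and \eqref{eq:cake}, with $\gamma=2$ and $\kappa=(q-1)p/(p-2)$, give
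\[
\int\Theta_0\,\md\nu\le C\ve^{\min\{q-1,\ s(p-2)/(p+2s)\}},
\]
provided that the two numbers in the minimum differ. For $p\ge3$ they differ because we are not in the critical case. For $p<3$ the second is less than $(p-2)/2<q-1$. In both cases the minimum equals $\alpha$.

\emph{The integral of $\Theta_1$.} Let $\gamma_*:=2q/(q-1)=\max\{3,2p/(p-1)\}$. Then
\[
\min\{1,\Theta_0\}=\min\{1,M^{\gamma_*}/\lambda\}^{q-1},\qquad r(\gamma_*)=\min\{\beta_1,\beta_2\}.
\]
For $p\ge3$ we have $r(\gamma_*)=\beta_1\ne2=q-1$. For $p<3$ we have $r(\gamma_*)=\beta_2<(p-1)/2<q-1$. So \eqref{eq:cake} gives $\int\min\{1,\Theta_0\}\,\md\nu\le C\ve^\beta$.

It remains to treat $G$. If $G>y$, then $M>y^{3/2}$ and $M^2/\lambda>y^2$. With $r:=r(2)$, Lemma \ref{lem:M} and \eqref{eq:weak} therefore yield
\[
\int_{\{M^2>\lambda\}}G\,\md\nu\le C\ve^r+C\int_1^\infty\min\big\{y^{-3p/2},(\ve/y^2)^r\big\}\,\md y .
\]
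The two terms in the minimum agree at $y_0:=\ve^{-2s/(3p+2s)}$. The integral over $(y_0,\infty)$ is at most $Cy_0^{1-3p/2}=C\ve^{\beta_3}$. If $2r<1$, the integral over $(1,y_0)$ is at most $C\ve^ry_0^{1-2r}=C\ve^{\beta_3}$. If $2r\ge1$, it is at most $C\ve^r|\log\ve|$. Since $r>r(\gamma_*)\ge\beta$, all these terms are $O(\ve^\beta)$.
\end{proof}

\subsection{Conclusion -- Proof of Theorems \ref{thm:1} and \ref{thm:2}}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By \eqref{eq:loc1} and Lemma \ref{lem:int}, $\|\xi(t)\|_2^2\le C\min\{\ve^\alpha,\ve^\beta/t\}$. Inserting each of the two bounds in \eqref{eq:stab2} proves \eqref{eq:main}.

Now fix $\mx$. Let $\bar w(0)$ have law $\bar\mu_{0,\mx}$ and be optimally coupled with $w(0)$, and let $\dot{\bar w}=A(V,\bar w)$. Then $(V,\bar w)(t)$ has law $\delta_V\otimes\bar\mu_{t,\mx}$, and $\partial_t|w-\bar w|\le\tau|v-V|$. Since $(\E|v-V|^2)^{1/2}\le\sqrt{m_2}+h$, we get
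\[
\mathsf W_2\big(\mu^\ve_{t,\mx},\delta_V\otimes\bar\mu_{t,\mx}\big)\le\sqrt{m_2(t)}+h(t)+\mathsf W_2\big(\bar\mu^\ve_{0,\mx},\bar\mu_{0,\mx}\big)+\tau\int_0^t\big(\sqrt{m_2}+h\big)\md t' .
\]
Take the $L^2(\nu)$ norm. The terms in $h$ are bounded by \eqref{eq:main} and Minkowski's inequality. The terms in $m_2$ are bounded by \eqref{eq:loc2} and Lemma \ref{lem:int}. This proves \eqref{eq:mainW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Lemma \ref{lem:M} with $p=3$ and $r=\infty$ gives $M\le C$. By \eqref{eq:loc1}, $|\xi|\le C\ve/(\ve+\rho)$. Put $\phi:=\mI^\ve_\infty+\ve/(\ve+\rho)$. Then
\[
\rho\,\phi\le K\mI_\infty^\ve+\ve,\qquad \phi\ge\mI^\ve_\infty+\frac{\ve}{1+K},
\]
so that $|\Psi|*(\rho\phi)\le C\phi$. Dividing \eqref{eq:stab1} by $\phi$, we obtain
\[
\|h(t)/\phi\|_\infty\le C+C\int_0^t\|h/\phi\|_\infty\,\md t' .
\]
For fixed $\ve$ the function $h/\phi$ is bounded, so Gr\"onwall's lemma gives $h\le C\phi$. Multiplying by $\rho$ gives the last assertion.
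\end{proof}

\begin{rmk}
Convergence at positive times needs neither \eqref{H2} nor any moment in $\mx$. Assume \eqref{H1} with $p=2$, $\mI^\ve\to0$ and $\rho^\ve\to\rho_0$ in $L^1$. For each $L>0$ we have $\nu\{\lambda\le L\}\le\int\min\{\rho^\ve,\ve L\}\,\md\mx\to0$. With Lemma \ref{lem:M}, this gives $\nu\{\Theta_1>y\}\to0$ for each $y>0$. As $\Theta_1\le2M^{2/3}$ is bounded in $L^3(\nu)$, its integral tends to $0$. By \eqref{eq:loc1} and \eqref{eq:stab2}, $\mH^\ve(t)\to0$ for all $t\in(0,T]$.
\end{rmk}

\section{Lower bounds and proof of Theorem \ref{thm:3}}\label{sec:lower}

In this section $V_0=W_0=0$. Since $\mL_{\rho_0}$ vanishes on constants, $(V,W)$ does not depend on $\mx$: it is the solution of \eqref{eq:FHN} that starts at the origin. Only small times matter, so we may take $T=1$.

\subsection{Data independent of $\ve$}

\begin{proof}[Proof of Theorem \ref{thm:3} (iii)]
Lemma \ref{lem:M} with $p=6$ and $r=\infty$ shows that the sixth moments of $\mu^\ve_{t,\mx}$ are bounded, uniformly in $\ve,t,\mx$. By \eqref{eq:macro}, so are $\partial_tV^\ve$ and $\partial_tW^\ve$. Fix $t\le1$ and put $\psi:=\min\{t,1/\lambda\}$. Using also Theorem \ref{thm:2}, we have on $[0,t]$
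\[
|V^\ve|\le Ct,\qquad h\le C\psi,\qquad |\Psi|*(\rho h)\le C\min\{t,\ve\}\le C\psi .
\]
Lemma \ref{lem:D} and the bound $m_2\le C$ give $\int_0^tm_2\,\md t'\le C\psi$.

The centered variable $u:=v-V^\ve$ satisfies
\begin{equation}\label{eq:u}
\md u=\big[N(v)-\E N(v)-(w-W^\ve)-\ell u\big]\md t+\sqrt{2\sigma}\,\md B .
\end{equation}
Hence $\dot m_3=-3\lambda m_3+O(1)$, and $m_3(t')=m_3(0)e^{-3\lambda t'}+O(\psi)$ for $t'\le t$. We subtract \eqref{eq:lim} from \eqref{eq:macro} and integrate in time. The bounds above give
\[
(V^\ve-V)(t)=-m_3(0)\int_0^te^{-3\lambda t'}\md t'+O(t\psi).
\]
The integral is at least $e^{-3}\psi$, and $m_3(0)=\int v^3\,\md\mu_0\neq0$. The claim follows for $t$ small.
\end{proof}

\begin{rmk}\label{rmk:noise}
In this example, let $\sigma>0$ and $\rho_0=\one_{\mathbb B}$, where $\mathbb B$ is the unit ball. By \eqref{eq:u},
\[
\dot m_2\ge2\sigma-2\lambda m_2-C\sqrt{m_2}\ge\sigma-(2\lambda+C)m_2 .
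\]
So $m_2\ge c\,\ve$ for $t\ge\ve$, and the term $\sigma\ve$ cannot be removed from \eqref{eq:mainW}.
\end{rmk}

\subsection{Two populations at one point}

The slower rates come from two groups of neurons at the same position, in proportions $\theta\in(0,1/4]$ and $1-\theta$. Given $\ell>0$, consider
\begin{equation}\label{eq:two}
\dot v_i=N(v_i)-w_i-\ell(v_i-\widehat V),\qquad \dot w_i=A(v_i,w_i),\qquad i=1,2,
\end{equation}
where $(\widehat V,\widehat W):=\theta(v_1,w_1)+(1-\theta)(v_2,w_2)$ vanishes at $t=0$. We set
\[
X:=v_2-v_1,\qquad Z:=w_2-w_1,\qquad g:=\widehat V-V,\qquad \tilde g:=\widehat W-W .
\]
The second and third centered moments of the voltage are $\theta(1-\theta)X^2$ and $-\theta(1-\theta)(1-2\theta)X^3$. Therefore
\begin{equation}\label{eq:ode}
\left\{\begin{array}{ll}
\dot X=-(\ell-1+Q)X-Z,\qquad&\dot Z=\tau(X-bZ),\\[1mm]
\dot g=(1-P)g+S-\tilde g,&\dot{\tilde g}=\tau(g-b\tilde g),
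\end{array}\right.
\end{equation}
with $g(0)=\tilde g(0)=0$, $Q:=v_1^2+v_1v_2+v_2^2\ge0$, and
\[
P:=\widehat V^2+\widehat VV+V^2+3\theta(1-\theta)X^2\ge\frac{g^2}4,\qquad S:=\theta(1-\theta)X^2\big((1-2\theta)X-3V\big).
\]
In particular,
\begin{equation}\label{eq:duhamel}
g(t)=\int_0^t\exp\Big(\int_{t'}^t(1-P)\Big)\,(S-\tilde g)(t')\,\md t' .
\end{equation}

\begin{lem}\label{lem:two}
There are $c,t_0\in(0,1]$ and $R_0\ge1$, depending only on $\tau,a,b$, such that the following holds whenever $R\ge R_0$ and $\ell\ge R^2/2$.
\begin{enumerate}
\item[(a)] Let $X(0)=R$, $Z(0)=0$ and $\Delta:=\theta R^3/\ell$. Then $g(t)\ge c\Delta$ for $1/\ell\le t\le\min\{t_0,\Delta^{-2}\}$.
\item[(b)] Let $X(0)=0$, $Z(0)=-R^3$, $\theta=1/4$ and $\ell\le2R^2$. Then $g(t)\ge cR$ for $2R^{-2}\le t\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
We work on $[0,1]$, where $V$ is bounded. We take $R_0$ large, so that $\ell$ is large too.

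(a) By \eqref{eq:ode}, $\sup|Z|\le\tau\int_0^1|X|$ and $(\ell-1)\int_0^1|X|\le R+\sup|Z|$. Thus $|Z|\le CR/\ell$, and
\begin{equation}\label{eq:X}
X(t)=R\exp\Big(-\int_0^t(\ell-1+Q)\Big)+O(R\ell^{-2}).
\end{equation}
It follows that $X\ge-1$ and that $\int_0^1|X|^j\le CR^j/\ell$ for $j=2,3$. Hence $\int_0^1|S|\le C\Delta$. Since $P\ge0$, Gr\"onwall's lemma gives $|g|+|\tilde g|\le C\Delta$.

As $\Delta\le R$, we deduce that $|v_i|\le CR$ and $Q\le C\ell$. By \eqref{eq:X}, $X\ge cR$ on $[0,1/\ell]$. So $S\ge c\theta R^3$ on $[0,1/\ell]$, while $S\ge-C\theta X^2$ on $[0,1]$. If $t\le\min\{1,\Delta^{-2}\}$, then
\[
0\le\int_0^tP\le Ct(1+\Delta^2)+CR^2/\ell\le C .
\]
The exponential in \eqref{eq:duhamel} thus lies between two positive constants. If moreover $t\ge1/\ell$, we obtain
\[
g(t)\ge c\,\frac{\theta R^3}{\ell}-C\,\frac{\theta R^2}{\ell}-Ct\Delta=\Delta\Big(c-\frac CR-Ct\Big),
\]
which proves (a).

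(b) Now $\sup|X|\le\sup|Z|/(\ell-1)$ and $\sup|Z|\le R^3+\tau\sup|X|$. Hence $|X|\le CR$, $|S|\le CR^3$ and
\[
Z(t)=-R^3e^{-\tau bt}+O(R)\le-cR^3 .
\]
We also have $|\tilde g|\le\tau\max|g|$. At a time where $|g|$ reaches a positive maximum, \eqref{eq:ode} gives $0\le(1+\tau)|g|-|g|^3/4+CR^3$. So $|g|+|\tilde g|\le CR$ and $P+Q\le CR^2$ on $[0,1]$. Then
\[
X(t)=\int_0^t\exp\Big(-\int_{t'}^t(\ell-1+Q)\Big)\,|Z(t')|\,\md t'
\]
is non-negative, and it is at least $cR$ for $t\ge R^{-2}$. Therefore $S-\tilde g\ge-CR^2$ on $[0,R^{-2}]$ and $S-\tilde g\ge cR^3$ on $[R^{-2},1]$.

Let $t\ge2R^{-2}$. In \eqref{eq:duhamel}, the interval $[t-R^{-2},t]$ contributes at least $cR$, the interval $[0,R^{-2}]$ contributes at least $-C$, and the rest is non-negative. This proves (b).
\end{proof}

We now transfer these bounds to \eqref{eq:f}. Let $\Omega\subset\R^d$ be a set on which $\ell(\mx)>0$. For $\mx\in\Omega$, choose a solution of \eqref{eq:two} with $\ell=\ell(\mx)$. Let $(\hat v,\hat w)$ be the process equal to $(v_1,w_1)$ with probability $\theta$, and to $(v_2,w_2)$ otherwise. Let $\zeta$ be an independent centered random vector with a fixed density in $\mathscr C_c^\infty(\R^2)$. We define the kinetic datum by
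\begin{equation}\label{eq:data}
(v,w)(0,\mx):=\one_\Omega(\mx)\,(\hat v,\hat w)(0,\mx)+\ve^2\zeta .
\end{equation}
Then $V^\ve(0)=W^\ve(0)=0$, so $\mI^\ve=\|\rho^\ve-\rho_0\|_{L^2}^2$.

\begin{lem}\label{lem:transfer}
If the datum \eqref{eq:data} satisfies \eqref{H1}, then for $t\le1$,
\[
\|V^\ve(t)-V(t)\|_2\ge\|g(t)\one_\Omega\|_2-C\nu(\Omega)^{1/2}\big(\ve^2+\sqrt{\sigma t}\big)-C\int_0^t\sqrt{\mH^\ve}\,\md t' .
\]
\end{lem}

\begin{proof}
For $\mx\in\Omega$, let $\Phi:=\E|v-\hat v|^2+\E|w-\hat w|^2$. In $\dot\Phi$, the coupling contributes $-2\ell\,\mathrm{Var}(v-\hat v)\le0$. By \eqref{eq:mono},
\[
\dot\Phi\le C\Phi+2|\mL_\rho(V^\ve)|\sqrt\Phi+2\sigma,\qquad \Phi(0)\le C\ve^4 .
\]
It follows that
\[
|V^\ve-\widehat V|(t)\le\sqrt{\Phi(t)}\le C\Big(\ve^2+\sqrt{\sigma t}+\int_0^t|\mL_\rho(V^\ve)|\,\md t'\Big).
\]
Since $V$ is constant in space, $\|\mL_\rho(V^\ve)\|_2=\|\mL_\rho(V^\ve-V)\|_2\le2\Lambda\sqrt{\mH^\ve}$. We conclude by the triangle inequality in $L^2(\Omega,\nu)$.
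\end{proof}

\subsection{Conclusion -- Proof of Theorem \ref{thm:3} and Corollary \ref{cor:CFF}}

\begin{proof}[Proof of Theorem \ref{thm:3} (i) and (ii)]
\emph{Case 1: $6/p+2/s>1$.} Let $\rho_0:=\one_{\mathbb B}$. For a number $j>0$ chosen below, set
\[
\eta:=\ve^{j/(s+j)},\qquad \rho^\ve:=\one_{\mathbb B}+\eta\one_\Omega,\qquad \Omega:=\{1<|\mx|<L\},
\]
where $L$ is such that $|\Omega|=\eta^{s-1}$. On $\Omega$ we have $\lambda=\ve^{-s/(s+j)}\to\infty$, so $\lambda/2\le\ell\le2\lambda$ for small $\ve$. Moreover
\[
\nu(\Omega)=\eta^s=\lambda^{-j},\qquad \mI^\ve=\eta\,\nu(\Omega)=o(\nu(\Omega)).
\]
Hypothesis \eqref{H2} holds with $K=1+|\mathbb B|$. If $s=k/(d+k)$, then $L\le C\eta^{-1/(d+k)}$, and so $\int_\Omega|\mx|^k\md\nu\le L^k\eta^s\le C$.

We use \eqref{eq:data} with the initial conditions of Lemma \ref{lem:two}, in one of four ways.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c|c}
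&\text{part of Lemma \ref{lem:two}}&j&\theta&R&\text{lower bound on }g&\text{lower bound on }\|g\one_\Omega\|_2^2\\\hline
\mathrm{I}&\text{(a)}&p/2&1/4&\lambda^{1/2}&c\lambda^{1/2}&c\lambda^{1-j}=c\,\ve^{\alpha}\\
\mathrm{II}&\text{(a)}&p/3&1/4&\lambda^{1/3}&c&c\lambda^{-j}=c\,\ve^{\beta_1}\\
\mathrm{III}&\text{(a)}&(p-1)/2&\lambda^{-1/2}/4&\lambda^{1/2}&c&c\lambda^{-j}=c\,\ve^{\beta_2}\\
\mathrm{IV}&\text{(b)}&3p/2&1/4&\lambda^{1/2}&c\lambda^{1/2}&c\lambda^{1-j}=c\,\ve^{\beta_3}
\end{array}
\]
In row I we have $\sqrt\lambda/8\le\Delta\le\sqrt\lambda/2$, so the lower bounds hold at the time $t_\ve:=2/\lambda$. In rows II and III we have $1/8\le\Delta\le1/2$. In rows II to IV, the lower bounds thus hold at any fixed $t\in(0,t_0]$ once $\ve$ is small.

For $\mx\in\Omega$, the $p$-th moment of $(\hat v,\hat w)(0)$ is at most $2\theta R^p$ in (a), and at most $R^{3p}$ in (b). In every row this is at most $\lambda^j=1/\nu(\Omega)$. So \eqref{H1} holds uniformly in $\ve$, and Theorem \ref{thm:1} applies.

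For (i), take row I. Then $\nu(\Omega)=o(\ve^\alpha)$ and $\mI^\ve=o(\ve^\alpha)$, and \eqref{eq:main} gives $\mH^\ve\le C\ve^\alpha$. Since $t_\ve\to0$, Lemma \ref{lem:transfer} yields $\|V^\ve(t_\ve)-V(t_\ve)\|_2\ge(c-o(1))\,\ve^{\alpha/2}$.

For (ii), note that $\beta=\min\{\beta_1,\beta_2,\beta_3\}$, and take a row among II, III, IV that attains this minimum. Then $\nu(\Omega)\le\ve^\beta$ and $\mI^\ve=o(\ve^\beta)$, and \eqref{eq:main} gives $\mH^\ve(t')\le C\ve^\beta/t'$. By Lemma \ref{lem:transfer},
\[
\|V^\ve(t)-V(t)\|_2\ge\big(c-C\ve^2-C\sqrt t\,\big)\,\ve^{\beta/2},
\]
with $c$ and $C$ independent of $t$. It remains to choose $t_*$ small.

\emph{Case 2: $6/p+2/s\le1$, without the logarithm.} Apply (iii) with $\rho_0=\one_{\mathbb B}$ and a measure $\mu_0$ with smooth density. Then $\mI^\ve=0$, and $\|V^\ve(t)-V(t)\|_2^2\ge c\,\ve^2$ for $\ve\le t\le t_*$.

\emph{Case 3: the logarithm in the critical case, for $\sigma=0$.} Here $s>2$. Take $\rho^\ve=\rho_0:=|\mx|^{d/(s-1)}\one_{\mathbb B}$. Then $\mI^\ve=0$, and $\nu\{\rho_0\le\eta\}$ is a constant multiple of $\eta^s$ for $\eta\le1$. For a small fixed $\kappa>0$, use \eqref{eq:data} and part (a) of Lemma \ref{lem:two} with
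\[
\Omega:=\{\ve^{2\kappa}\le\rho_0\le\ve^\kappa\},\qquad \theta:=1/4,\qquad R(\mx):=\big(\rho_0(\mx)^s\,|\log\ve|\big)^{-1/p}.
\]
The integral $\int_\Omega\rho_0^{-s}\md\nu$ is a constant multiple of $|\log\ve|$. Hence $\int_\Omega R^p\,\md\nu\le C$, and \eqref{H1} holds. If $\kappa$ and then $\ve$ are small enough, we have $R_0\le R\le\lambda^{1/3}$ and $\lambda/2\le\ell\le2\lambda$ on $\Omega$. In particular $\Delta\le1$. Since $6s/p+2=s$, we get for fixed $t\in(0,t_0]$ and small $\ve$
\[
\|g(t)\one_\Omega\|_2^2\ge c\int_\Omega\frac{R^6}{\lambda^2}\,\md\nu=c\,\ve^2|\log\ve|^{-6/p}\int_\Omega\rho_0^{-s}\,\md\nu\ge c\,\ve^2|\log\ve|^{2/s}.
\]
By Lemma \ref{lem:transfer} and \eqref{eq:main}, $\|V^\ve(t)-V(t)\|_2\ge(c-Ct-o(1))\,\ve|\log\ve|^{1/s}$. This proves (i) and (ii).

In all three cases the data have the stated regularity by construction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CFF}]
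Under \eqref{H:CFF} we may take $p=4$ and $s=4/(d+4)$. Then $\alpha=2/(d+6)$, $\beta_1=4/(d+7)\le\beta_2$ and $\beta_3=10/(3d+14)$. The estimates follow from Theorem \ref{thm:1}. Their optimality follows from Theorem \ref{thm:3} with $k=4$.

For the last assertion, the moment bounds imply that $\rho^\ve\to\rho_0$ in $L^1$ and that $F^\ve_0\to F_0$ narrowly. It is enough to treat bounded Lipschitz functions $\varphi$. The flow of $\dot w=A(V,w)$ has the form $w\mapsto e^{-\tau bt}w+\chi_t(\mx)$ with $\chi_t\in L^\infty$. By \eqref{eq:mainW} with $\bar\mu_0=\bar\mu^\ve_0$,
\[
\int\varphi\,\md f^\ve(t)=\int\varphi\big(\mx,V(t,\mx),e^{-\tau bt}w+\chi_t(\mx)\big)\,\md F^\ve_0+o(1).
\]
If $V(t)$ and $\chi_t$ are continuous, we can pass to the limit. In general we approximate them in $L^1(\rho_0\,\md\mx)$ by bounded continuous functions. The resulting error remains small as $\ve\to0$, because $\rho^\ve\to\rho_0$ in $L^1$.
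\end{proof}

\begin{rmk}
In general, the restriction to bounded time intervals cannot be removed. Take $\tau=\sigma=0$, $\Psi=0$, $\rho^\ve=\rho_0=\one_{\mathbb B}$, and the two-population datum with $\theta=1/4$, $X(0)=1$ and $Z(0)=0$. Then $V=0$, $V^\ve=g$, and $X>0$ decays exponentially. By \eqref{eq:ode}, $g>0$ and $\dot g\ge g(1-g^2-X^2)$ for $t>0$. Hence $\liminf_{t\to\infty}(V^\ve-V)\ge1$ for every $\ve$.
\end{rmk}

\appendix

\section{Proof of Proposition \ref{prop:exf}}\label{app:A}

We use the classical fixed point argument for McKean-Vlasov equations \cite{SZN}. In this appendix the constants may depend on $\ve$. Realize the initial values as a jointly measurable function of $\mx$ and of a random variable independent of $B$. Let $r=p$, or $r=\infty$ if $n(0)$ is bounded.

For $g\in L^\infty(0,T;L^r(\nu))$, set $J_g:=\lambda g+\Psi*(\rho g)$. By \eqref{eq:young}, $\|J_g(t)\|_r\le C\|g(t)\|_r$. In particular $J_g(\cdot,\mx)\in L^1(0,T)$ for $\nu$-almost every $\mx$. Consider
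\[
\md v=\big[N(v)-w-\ell v+J_g\big]\md t+\sqrt{2\sigma}\,\md B,\qquad \md w=A(v,w)\,\md t .
\]
For each path of $B$, this is an ordinary differential equation for $(v-\sqrt{2\sigma}B,w)$ with a locally Lipschitz field. Since $\mathrm{sgn}(y)N(y+z)\le|y|+|z|+|z|^3$, its solution is global, and
\begin{equation}\label{eq:path}
\sup_{[0,T]}\big(|v|+|w|\big)\le C\Big(1+|v(0)|+|w(0)|+\sup_{[0,T]}|B|^3+\int_0^T|J_g|\,\md t\Big).
\end{equation}
Thus $\Gamma g:=\E v$ belongs to $L^\infty(0,T;L^r(\nu))$.

For two inputs $g_1,g_2$, the noise cancels in the difference of the solutions. By \eqref{eq:mono} and Gr\"onwall's lemma,
\[
\|(\Gamma g_1-\Gamma g_2)(t)\|_r\le C\int_0^t\|g_1-g_2\|_r\,\md t' .
\]
So an iterate of $\Gamma$ is a contraction. Its unique fixed point $V^\ve$ gives the solution of \eqref{eq:char}.

The first term in \eqref{eq:integrable} is finite by \eqref{eq:path}. In It\^o's formula for $|v|^p$, the stochastic integral is then a true martingale, by the Burkholder-Davis-Gundy inequality. All terms other than $-p\int_0^T|v|^{p+2}\md t$ are integrable, so this one is integrable too. It\^o's formula now gives \eqref{eq:f}, and taking expectations in \eqref{eq:char} gives \eqref{eq:macro}.

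Finally, the solution in \cite[Appendix A]{CFF} is transported by its characteristics and has a bounded mean voltage. That mean is a fixed point of $\Gamma$, so the two solutions coincide.

\section{Proof of Proposition \ref{prop:exV}}\label{app:B}

System \eqref{eq:lim} is an ordinary differential equation in $L^\infty\times L^\infty$ whose field is Lipschitz on bounded sets. It therefore has a unique maximal $\mathscr C^1$ solution. We have $\mathrm{sgn}(V)N(V)\le|V|$ and $\|\mL_{\rho_0}(V)\|_{L^\infty}\le2\|\Psi\|_{L^1}\|\rho_0\|_{L^\infty}\|V\|_{L^\infty}$. Hence $y:=\|V\|_{L^\infty}+\|W\|_{L^\infty}$ satisfies $y(t)\le y(0)+C\int_0^t(1+y)\,\md t'$. By Gr\"onwall's lemma, the solution is global.

\end{document}
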